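# Local Decay and Eventual Periodicity for the Benjamin–Bona–Mahony Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior, at a fixed station, of solutions of the undamped Benjamin–Bona–Mahony equation. On the line, every $H^1$ solution with $u\ge -5/2$ is shown to tend to zero locally uniformly. No upper bound on the amplitude and no spatial decay beyond $H^1$ is assumed. In particular, there are no standing breathers above this level, and all solutions with $\|u_0\|_{H^1}^2\le 25/2$ decay locally. On the half line, we prove eventual periodicity for small boundary data of period less than $4\pi$ that supply no net mass. Both results rest on an exact identity which writes the flux of a conserved quantity as a derivative plus a nonnegative function.

## 1. Introduction

The subject of this paper is the Benjamin–Bona–Mahony (BBM) equation, posed either on the line,

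$$u_t+u_x+uu_x-u_{xxt}=0,\quad x\in\mathbb R,\qquad u(x,0)=u_0(x),\tag{1.1}$$

or on the half line,

$$u_t+u_x+uu_x-u_{xxt}=0,\quad x>0,\qquad u(x,0)=u_0(x),\quad u(0,t)=g(t).\tag{1.2}$$

The equation models long water waves in a channel [3], and (1.2) describes a channel with a wavemaker at one end. For real $u_0\in H^1$, and $g\in C^1$ with $g(0)=u_0(0)$, each problem has a unique solution in $C^1([0,\infty);H^1)$ [3, 4, 5]. The flow of (1.1) preserves the $H^1$ norm.

A basic question is what an observer at a fixed place eventually sees. The linear group velocities fill $[-\frac18,1]$, so this observer is inside the cone occupied by the radiation. Scattering theory is available when the nonlinearity has degree at least four [1, 11, 17], but not for (1.1), and the equation is not integrable. The stability theory of solitary waves [12, 13] concerns the region ahead of the cone.

Kwak and Muñoz [15] proved that small solutions decay outside the cone. They posed decay in its interior as an open problem, singling out the quadratic case. Alejo, Cortez, Kwak and Muñoz [2] introduced the name *zero-speed solution* for a solution that does not decay on compact sets, the simplest example being a time-periodic *breather*. For (1.1), they excluded standing breathers under conditions on the mass and the spatial decay.

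Our first result settles the question of local decay for all solutions without very deep troughs.

**Theorem 1.1.** *Let $u$ solve (1.1) with $u_0\in H^1(\mathbb R)$. Suppose that, for some $\delta>0$,*

$$u(x,t)\ge-\tfrac52\qquad\text{for }|x|\le\delta t\text{ and all large }t.\tag{1.3}$$

*Then, for every $K>0$,*

$$\lim_{t\to\infty}\ \sup_{-K\le x\le t^{2/3}}|u(x,t)|=0 .$$

Condition (1.3) covers the whole range in which the long-wave speed $1+u$ is positive. Since $2\|u\|_\infty^2\le\|u\|_{H^1}^2=\int(u^2+u_x^2)$, we obtain the following.

**Corollary 1.2.** *(i) The conclusion of Theorem 1.1 holds whenever $\|u_0\|_{H^1}^2\le\frac{25}2$.*

*(ii) The only time-periodic $H^1$ solution of (1.1) with $u\ge-\frac52$ is $u\equiv0$.*

The space $H^1$ cannot be replaced by $H^s$ with $s<\frac12$, because $-2\cdot\mathbf 1_{[0,1]}$ is a stationary solution (cf. [20]). We do not know whether (1.3) can be dropped.

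For (1.2) with periodic $g$, the experiments in [6] indicate that the motion at each station becomes periodic. Bona and Wu [9] formulated this *eventual periodicity* as a mathematical problem. It is known for the linearized BBM equation [9, 14] and for a damped Korteweg–de Vries equation [7]. To our knowledge, the next theorem is the first such result for the nonlinear, undamped BBM equation.

**Theorem 1.3.** *Let $0<T<4\pi$. There is an $\epsilon>0$ with the following property. If $g\in C^2(\mathbb R)$ is $T$-periodic, $\|g\|_{C^2}\le\epsilon$ and*

$$\int_0^T\big(g+\tfrac12g^2\big)\,dt\le0,\tag{1.4}$$

*then the equation has a $T$-periodic solution $u_{\rm per}$ on $x\geq 0$ with $u_{\rm per}(0,t)=g(t)$. Moreover, for every $u_0$ with $u_0(0)=g(0)$ and $\|u_0\|_{H^1(\mathbb R^+)}\le3$, the solution of (1.2) satisfies*

$$\lim_{t\to\infty}\ \sup_{0\le x\le K}|u(x,t)-u_{\rm per}(x,t)|=0\qquad\text{for all }K>0 .$$

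The integral in (1.4) is the mass that a periodic solution carries through $x=0$ in one period. Equality therefore describes a wavemaker that adds no water. Note that (1.4) excludes nonzero $g$ of mean zero. The condition $T<4\pi$ places all nonzero harmonics of $g$ above the largest linear frequency. Longer periods and positive mass flux remain open.

The paper is arranged as follows. Section 2 recalls the closest results, fixes notation and describes the method. The flux inequality is proved in Section 3. Theorems 1.1 and 1.3 are proved in Sections 4 and 5. The Appendix contains elementary multiplier estimates.

## 2. Overview

The two earlier results nearest to Theorem 1.1 are the following.

**Theorem A** [15]. *Let $a>\frac18$ and $b>1$. If $\|u_0\|_{H^1}$ is small enough, then $\|u(t)\|_{H^1(\mathbb R\setminus[-at,bt])}\to0$.*

**Theorem B** [2]. *There is no nonzero time-periodic solution with $xu\in L^1$ and $\int u_0\ge0$.*

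The paper [2] also excludes small breathers in a restricted range of negative masses. It further proves decay near the line $x=t$ for solutions that stay bounded in $L^1$.

Let $Q=(1-\partial_x^2)^{-1}$ and $\Omega=\partial_xQ$. The symbol of $\Omega$ is $i\omega(k)$, where $\omega(k)=k/(1+k^2)$. To a function $u$ we associate

$$F(u)=u+\tfrac12u^2,\qquad G(u)=\tfrac12u^2+\tfrac16u^3,\qquad P=QF(u),\qquad Z=P_x,$$

$$W=2P-u,\qquad \widetilde W=W-\tfrac23(P^2+2Z^2),\qquad \ell=(P^2+Z^2)^{1/2},\qquad \mathcal D=W^2+\ell^4 .$$

Equation (1.1) reads $u_t=-Z$. Also

$$Z_x=-P+W-\tfrac12u^2,\qquad (2Q-1)u=W-Q(u^2).\tag{2.1}$$

For bounded $u$ we have $|u|+\ell\lesssim\mathcal D^{1/4}$ and $|W|+|\widetilde W|\lesssim\mathcal D^{1/2}$. These bounds are used without comment.

We need the conservation laws relative to a background $U(x,t)$. Suppose that

$$v_t=-\mathcal P_x-f,\qquad \mathcal P-\mathcal P_{xx}=F(v)+Uv .\tag{2.2}$$

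Differentiation gives

$$\partial_t\,\tfrac12(v^2+v_x^2)+\partial_x\big(v\mathcal P-G(v)-\tfrac12Uv^2\big)=-\tfrac12U_xv^2-vf-v_xf_x,\tag{2.3}$$

$$\partial_t\rho^U+\partial_xJ^U=\big(U_t+\tfrac12U_x\big)v^2-2\big(F(v)+Uv\big)f+vf+v_xf_x,\tag{2.4}$$

where

$$\rho^U(v)=\tfrac12(v^2-v_x^2)+\tfrac13v^3+Uv^2,\qquad J^U(v)=\mathcal P^2-\mathcal P_x^2-v\mathcal P+G(v)+\tfrac12Uv^2 .$$

In particular, solutions of (1.1) satisfy $\rho_t+J_x=0$, where

$$\rho=\tfrac12(u^2-u_x^2)+\tfrac13u^3,\qquad J=P^2-Z^2-uP+G(u).$$

Substituting $u_x=2Z-W_x$ and using (2.1), one finds

$$\rho=2\big[(W-P)Z\big]_x-\tfrac12W_x^2-\tfrac12W^2+WF(u)-\tfrac16u^3 .\tag{2.5}$$

Localized combinations of the conserved densities $G$ and $u^2+u_x^2$ are used in [13, 15]. It is noted in [10, Remark 6.1], for small periodic data, that the symbol $1-k^2$ of $\rho$ has the sign of the group velocity. On the line, however, the quadratic part of $\int J$ degenerates at $k=\pm1$, so the nonlinear terms decide the sign. Section 3 shows that this sign is favorable at every amplitude, provided $u\ge-\frac52$.

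This gives decay in the time average. To obtain decay at all times, the width of the weight must vary with $t$, as in Nakanishi's Morawetz estimate [18]. That produces a term containing $u_x^2$, which $J$ does not control. In Section 4 the width is chosen by a stopping rule, and the short waves are given a weight of fixed width. The separation of short and long waves uses normal forms in the sense of Shatah [21] (see [19] for equations of BBM type).

On the half line, a Hardy inequality allows a fixed weight. There we use two standard devices of boundary-value theory, both of which appear in [8] for the Schrödinger equation. We transform in time and keep the decaying characteristic root, and we control an unknown boundary trace by the flux of a conservation law.

## 3. The flux inequality

In this section, constants depend only on a bound for $\|u\|_\infty$.

### 3.1. A pointwise identity

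**Proposition 3.1.** *There is a function $S(P,Z)$, odd in $Z$, of the form $S=PZ+S_3(P,Z)+O(\ell^4)$ with $S_3$ a cubic form, which has the following property. For $u\in H^1(\mathbb R)$, put $\mathcal H=J+\partial_xS(P,Z)$. Then $\mathcal H\ge-C\mathcal D$ everywhere. At every point where $u\ge-\frac52$,*

$$\mathcal H\ge c\,\mathcal D\qquad\text{and}\qquad \mathcal H\ge\tfrac12\widetilde W^2-C(|u|+\ell)\,\mathcal D .\tag{3.1}$$

**Proof:** Let $w=1+u$, and define $\alpha,\beta>0$ by

$$\alpha^2=1+2P+2Z=\int_x^\infty \exp(x-x')\,w^2\,dx',\qquad \beta^2=1+2P-2Z=\int_{-\infty}^x\exp(x'-x)\,w^2\,dx' .$$

Then $(\alpha^2)_x=\alpha^2-w^2$, $(\beta^2)_x=w^2-\beta^2$, and

$$12J=3\alpha^2\beta^2-3w(\alpha^2+\beta^2)+2w^3+1 .$$

Define

$$12S=\tfrac43(\alpha^3-\beta^3)+\alpha\beta(\alpha-\beta)-2(\alpha^2-\beta^2)-(\alpha-\beta).$$

Taylor expansion at $\alpha=\beta=1$ shows that $S$ has the stated form. Moreover,

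$$\begin{aligned}12S_x={}&2(\alpha^3+\beta^3)+\tfrac12(\alpha\beta-1)(\alpha+\beta)-2(\alpha^2+\beta^2)\\&+w^2\Big[4-3(\alpha+\beta)+\frac{\alpha^3+\beta^3+\alpha+\beta}{2\alpha\beta}\Big].\end{aligned}$$

Put $e=\frac12(\alpha+\beta)$, $d=\frac14(\alpha-\beta)^2$ and $n=\alpha\beta=e^2-d$. Adding the formulas for $J$ and $S_x$ gives $12\mathcal H=h_0+d\,h_1$, where

$$\begin{aligned}h_0&=3e^4+5e^3-4e^2-e+1-6e^2w+(4-5e+e^{-1})w^2+2w^3,\\ h_1&=3d-6e^2+11e-4-6w+(4e+e^{-1})\,w^2/n .\end{aligned}\tag{3.2}$$

With $N=(e-1)^2$ and $B=w-2e+1$, these become

$$\begin{aligned}eh_0&=(3e+1)N^2-2(e+1)NB+(3e^2+1+2ew)B^2,\\ eh_1&=-2(3e+1)N+2(e+1)B+(3e+5)d+\big[4(ew-n)^2+(w-n)^2\big]/n .\end{aligned}$$

Hence, with $A=N-d$,

$$\begin{aligned}12e\,\mathcal H={}&(3e+1)A^2-2(e+1)AB+(3e^2+1+2ew)B^2\\&+4d^2+\frac dn\big[4(ew-n)^2+(w-n)^2\big].\end{aligned}\tag{3.3}$$

Suppose first that $w\ge0$. The quadratic form in $(A,B)$ has bounded trace. Its determinant is at least
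$$(3e+1)(3e^2+1)-(e+1)^2=e(9e^2+2e+1).$$
Therefore $\mathcal H\ge c(A^2+B^2+d^2)$. Since

$$2P=e^2-1+d,\qquad Z^2=e^2d,\qquad W=A+2d-B,$$

we have $\ell^2\lesssim N+d=A+2d$. It follows that $\mathcal H\ge c\mathcal D$.

Next let $-\frac32\le w\le0$, and regard $\mathcal H$ as a function of $(e,d,w)$. At $w=0$, the quantities $B=1-2e$ and $A+d=(e-1)^2$ cannot both be small, so $\mathcal H|_{w=0}\ge c$. By (3.2) and the inequalities $|w|\ge\frac23w^2$ and $e^{-1}\ge2-e$,

$$12\big(\mathcal H-\mathcal H|_{w=0}\big)\ge(4e^2-5e+1+e^{-1})w^2\ge(4e^2-6e+3)w^2\ge0 .$$

Since $\mathcal D$ is bounded, the first inequality in (3.1) follows. If $w<-\frac32$, then $\mathcal D\ge c$, and $\mathcal H\ge-C$ by (3.2).

The second inequality in (3.1) needs proof only when $|u|+\ell$ is small. In that case $A^2+B^2\lesssim\mathcal D$, $N=P^2+O(\ell^3)$ and $d=Z^2+O(\ell^3)$. At $e=w=1$, the form in (3.3) is $4A^2-4AB+6B^2\ge6(B-\frac13A)^2$. Finally, $B-\frac13A=-\widetilde W+O(\ell^3)$. $\Box$

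Some lower bound on $u$ is necessary in this proposition. For $u(x)=u_1(x/\lambda)$ one has $\int J=\lambda\int G(u_1)+O(\lambda^2)$ as $\lambda\to0$, and $G<0$ below $-3$.

### 3.2. A weighted estimate

Fix a smooth even function $\zeta$ with $0\le\zeta\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\Phi(s)=\int_0^s\zeta^4$. Given Lipschitz functions $y(t)$ and $r(t)\ge1$, write

$$z=x-y(t),\qquad \phi_r=r^{-1}\zeta^4(z/r),\qquad\theta=(\dot y+\dot r\,z/r)\,\phi_r .$$

**Lemma 3.2.** *Let $u$ solve (1.1), let $0<\eta\le1$, and put $\lambda=r^{-1}+|\dot y|+|\dot r|$. Then, for almost every $t$,*

$$\frac d{dt}\int\Phi(z/r)\,\rho\,dx\ge\int\phi_r(\mathcal H-\eta\mathcal D)+\frac12\int\theta\,W_x^2-C\eta^{-3}\lambda^4 .$$

**Proof:** The left side equals $\int\phi_rJ-\int\theta\rho$. Insert (2.5) and $J=\mathcal H-S_x$, where $S=\frac12(P^2)_x+O(\ell^3)$, and integrate by parts. Apart from $\int\phi_r\mathcal H+\frac12\int\theta W_x^2$, the resulting terms are bounded by

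$$C\int\Big[(|\partial_x\phi_r|+|\theta|)\mathcal D^{3/4}+(|\partial_x^2\phi_r|+|\theta_x|)\mathcal D^{1/2}\Big]\le\frac Cr\int_{|z|<r}\big(\lambda\zeta^3\mathcal D^{3/4}+\lambda^2\zeta^2\mathcal D^{1/2}\big).$$

Young's inequality completes the proof. $\Box$

Taking $y$ and $r$ constant yields a Morawetz estimate for solutions with $u\ge-\frac52$:

$$\int_{t_1}^{t_1+\tau}\!\!\int_{|x-x_0|<r/2}u^4\,dx\,dt\le C(\|u_0\|_{H^1})\,(r+\tau r^{-3}).$$

## 4. The BBM equation posed on the line

Suppose that Theorem 1.1 fails. Then $|u(x_n,t_n)|$ is bounded away from zero along a sequence with $t_n\to\infty$ and $-K\le x_n\le t_n^{2/3}$. The function $u$ is uniformly continuous, because $\|u\|_{H^1}$ and $\|u_t\|_\infty$ are bounded. After passing to a subsequence, we can therefore find $\lambda_0>0$ and a Lipschitz function $y$ on $\mathbb R$ such that

$$0\le\dot y\le t^{-1/3}\ \ (t\ge1),\qquad |u(y(t_n),t_n)|\ge\lambda_0 .\tag{4.1}$$

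Indeed, if $x_n$ converges, take $y$ constant. If $x_n\to\infty$, let $y$ interpolate a sufficiently sparse subsequence.

Let $\gamma=1/200$, and let $L$ be large. Constants below may depend on $u$ and $\delta$, but not on $L$ or $t$. Choose $t_0\ge L^3$ so large that, for $t\ge t_0/2$, condition (1.3) holds and $|y(t)|+100t^{1/3}\le\delta t/2$.

### 4.1. The choice of scale

Call a pair $(s,\varrho)$, with $\varrho\ge L$, *active* if

$$\int_{|t-s|<\varrho^2}\int_{|z|<50\varrho}\mathcal D\,dx\,dt\ge\varrho^{-1+8\gamma}.$$

For $t\ge t_0$, define

$$r(t)^2=\min\Big\{t^{2/3},\ \inf_{(s,\varrho)\text{ active}}\big(\varrho^2+|t-s|\big)\Big\}.$$

Then $r\ge L$ and $r^2$ is $1$-Lipschitz. Hence $|\dot r|+\dot y\lesssim1/r$. Put

$$\varphi^\flat=\int_L^r\phi_\varrho\,\frac{d\varrho}{\varrho^{1+\gamma}},\qquad\varphi^\sharp=\int_r^\infty\phi_\varrho\,\frac{d\varrho}{\varrho^{1+\gamma}},\qquad\varphi=\varphi^\flat+\varphi^\sharp,\qquad\mathcal M(t)=\int\varphi^\sharp\mathcal D\,dx .$$

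These weights satisfy

$$\varphi^\sharp\simeq(r+|z|)^{-1-\gamma},\qquad \varphi\simeq(L+|z|)^{-1-\gamma},\qquad |\partial_x^2\varphi^\flat|\lesssim L^{-2}\varphi .$$

Our aim is to prove that $\mathcal M$ is integrable.

**Lemma 4.1.** *For every $T_1>t_0$,*
$$\int_{t_0}^{T_1}r^{-4+6\gamma}\,dt\le C+CL^{-\gamma}\int_{t_0}^{T_1}\mathcal M\,dt .$$

**Proof:** Associate with each active pair the interval $(s-\varrho^2,s+\varrho^2)$. Go through the classes $2^k\le\varrho^2/L^2<2^{k+1}$ in increasing order. In each class, select a maximal disjoint family of intervals that avoids those already selected. This gives disjoint intervals $I_j$ with parameters $(s_j,\varrho_j)$.

Every active interval meets some $I_j$ with $\varrho_j^2\le2\varrho^2$. For that $j$ we have $\varrho_j^2+|t-s_j|\le5(\varrho^2+|t-s|)$. Thus

$$r^{-4+6\gamma}\le t^{-(4-6\gamma)/3}+C\sup_j\big(\varrho_j^2+|t-s_j|\big)^{-2+3\gamma}.$$

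If $I_j\not\subset[t_0,T_1]$, then $\varrho_j^2+|t-s_j|\ge\max\{1,\operatorname{dist}(t,\{t_0,T_1\})\}$ on $[t_0,T_1]$. The supremum over these $j$ therefore has bounded integral.

Each remaining $j$ contributes at most $C\varrho_j^{-2+6\gamma}$. On such an interval $I_j$ we have $r\le2\varrho_j$, so $\int_{I_j}\mathcal M\ge c\varrho_j^{-2+7\gamma}$. Summing over $j$ proves the lemma. $\Box$

### 4.2. Smallness when $r>L$

We measure the local size of a function by

$$f^*(x)=\Big(\int\langle x-x'\rangle^{-20}f(x')^2\,dx'\Big)^{1/2},$$

and we put $\varepsilon=r^{-11/20}$.

**Lemma 4.2.** *If $r(t)>L$, then at time $t$ we have $u^*+\ell\lesssim\varepsilon$ and $|u|\lesssim r^{-1/4}$ for $|z|\le4r$.*

**Proof:** Freeze $r=r(t)$, and let $\mu=r^{-1+8\gamma}=r^{-24/25}$. No pair $(t,\varrho)$ with $\varrho<r$ is active. Hence $\iint\mathcal D\le\mu$ on the box $|s-t|<r^2$, $|z|<50r$. On this box, $\dot y\lesssim1/r$ and $G(u)\ge u^2/12$.

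Let $h(s)=\int\zeta(z/50r)\,G(u)\,dx$. We have

$$2G_t+(P^2-Z^2)_x=0,\qquad P^2-Z^2=P(W-\tfrac12u^2)-(PZ)_x .$$

Therefore

$$|\dot h|+r^{-2}h\lesssim\int_{|z|<50r}\big(r^{-1}\mathcal D^{3/4}+r^{-2}\mathcal D^{1/2}\big)\lesssim\int_{|z|<50r}(\mathcal D+r^{-4}).$$

Integration in $s$ gives $\sup h\lesssim\mu$. The kernel of $Q$ decays exponentially, so $u$, $\ell$ and $W$ are all $O(\mu^{1/2})$ in $L^2(|z|<20r)$ whenever $|s-t|<r^2$.

The equation for $u$ implies

$$W_t+\Omega W=-2Q(uZ)+\tfrac12\Omega(u^2).$$

Both $Q$ and $\Omega$ map $L^1$ to $L^2$, and $\Omega$ is skew-adjoint. With $\psi=\zeta(z/16r)$, it follows that

$$\Big|\frac d{ds}\|\psi W\|_2\Big|\lesssim\mu+r^{-1}\mu^{1/2}\lesssim\mu .$$

Let $w_0=\|\psi W(t)\|_2$. Then $\|\psi W\|_2\ge w_0/2$ on a time interval of length $cw_0/\mu\le r^2$. Hence $w_0^3/\mu\lesssim\mu$, that is, $w_0\lesssim\mu^{2/3}$.

By (2.1), $(\ell^2)_x=Z(2W-u^2)$. On $|z|<8r$ this gives

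$$\sup\ell^2\lesssim\mu/r+\mu^{7/6}+\mu\sup\ell .$$

Thus $\ell\lesssim\mu^{7/12}\le\varepsilon$. The remaining claims follow from $u=2P-W$ and $u^2\lesssim u^*\|u\|_{H^1}$. $\Box$

### 4.3. The short waves

Let $\mathrm D=-i\partial_x$. Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-10,10]$ and supported in $[-20,20]$. Set

$$l=\chi(\mathrm D)u,\qquad\Pi=1-\chi(\mathrm D),\qquad v=\Pi u,\qquad\Delta=(\mathcal D^{1/2})^*+r^{-5}.$$

Call a symbol *admissible* if it is smooth and it and all its derivatives are bounded. We use Lemma 6.1 freely. By (2.1),

$$(n(\mathrm D)u)^*\lesssim\Delta\qquad\text{if $n$ is admissible and }n(\pm1)=0 .\tag{4.2}$$

In particular, $v^*\lesssim\Delta$. Also,

$$u=u'+u'',\qquad u'=\chi(8\mathrm D)u,\qquad\operatorname{supp}\widehat{u'}\subset[-\tfrac52,\tfrac52],\qquad(u'')^*\lesssim\Delta .\tag{4.3}$$

Pointwise estimates in this subsection are asserted for $|z|\le2r$, at times when $r>L$. The term $r^{-5}$ in $\Delta$ absorbs the tails coming from $|z|>4r$.

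A quantity is called *negligible* if it is $O(r^{-1/20}\mathcal N)$, where

$$\mathcal N=\int\varphi v^2+\frac1r\int_{|z|<3r}\Delta^2\ \lesssim\ \int\varphi v^2+r^\gamma\mathcal M+r^{-10}.\tag{4.4}$$

We record that

$$\int_{|z|<2r}(\varphi+r^{-1})\big(v^2+(v^*)^2\big)\lesssim\mathcal N,\qquad\varepsilon^2\int_{|z|<2r}(v^2+\Delta^2)\lesssim r^{-1/10}\mathcal N.\tag{4.5}$$

Let $T_m$ denote the bilinear Fourier multiplier with symbol $m(k_1,k_2)$. Put

$$\Lambda=\frac{\omega(k_1+k_2)}{\omega(k_1)+\omega(k_2)-\omega(k_1+k_2)}=\frac{(1+k_1^2)(1+k_2^2)}{k_1k_2\,(3+k_1^2+k_1k_2+k_2^2)},$$

$$m_1=\tfrac12\Lambda\,\big[\chi(k_1)\chi(k_2)-\chi(k_1+k_2)\big],\qquad m_2=\Lambda\,\chi\big(\tfrac{k_1+k_2}2\big)\big(1-\chi(2k_1)\big)\big(1-\chi(2k_2)\big).$$

The bracket in $m_1$ vanishes on both axes. Hence $m_1$ and $m_2$ are admissible, and both are supported in $|k_1+k_2|\le40$. In addition, $m_1=0$ on $[-5,5]^2$. Define

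$$\mathcal B=T_{m_1}(u,u),\qquad\mathcal C=T_{m_2}(v,v),\qquad U=l+\mathcal B,\qquad\tilde v=u-U=v-\mathcal B .$$

From $u_t=-\Omega u-\frac12\Omega(u^2)$ and the definition of $\Lambda$, we obtain

$$U_t+\Omega F(U)=f:=-T_{m_1}\big(u,\Omega(u^2)\big)+\Omega\big(l\mathcal B+\tfrac12\mathcal B^2\big),$$

$$\mathcal C_t+\Omega\mathcal C=-\Omega\,\chi(\mathrm D/2)(v^2)-T_{m_2}\big(v,\Pi\Omega(u^2)\big).\tag{4.6}$$

Thus $\tilde v$ satisfies (2.2).

Each of the expressions $\mathcal B$, $T_{m_1}(u,\Omega(u^2))$ and $\Pi\Omega(u^2)$ vanishes when every factor $u$ is replaced by $u'$. By (4.3) and Lemma 4.2, it follows that for $j\le2$,

$$|\partial_x^j\mathcal B|\lesssim\varepsilon\min(\varepsilon,\Delta),\qquad|\partial_x^jf|\lesssim\varepsilon^2\Delta,\qquad\big(\Pi\Omega(u^2)\big)^*\lesssim\varepsilon\Delta,\qquad|\mathcal C|\lesssim(v^*)^2 .\tag{4.7}$$

Now let

$$\nu=\int_L^r\frac{d\varrho}{\varrho^{1+\gamma}},\qquad b=\int_L^r\big[\Phi(z/r)-\Phi(z/\varrho)\big]\frac{d\varrho}{\varrho^{1+\gamma}} .$$

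The weight $b$ is bounded, is supported in $|z|\le r$, and vanishes when $r=L$. Its derivatives are

$$b_x=\nu\phi_r-\varphi^\flat,\qquad b_t=-\nu\theta+\dot y\,\varphi^\flat .\tag{4.8}$$

In particular, $|b_x|+r|b_t|\lesssim\varphi+r^{-1}$. Set

$$l_1=-\tfrac12(l+l_{xx}),\qquad\mathcal K(t)=\int b\,\big(\rho^U(\tilde v)-l_1\mathcal C\big)\,dx .$$

The function $\mathcal K$ is bounded and locally Lipschitz.

Finally, let $J_2$ denote the quadratic part of the flux. With $V=(2Q-1)v$,

$$J_2(v)=(Qv)^2-(\Omega v)^2-vQv+\tfrac12v^2=\tfrac12V^2-\tfrac12\partial_x^2\big[(Qv)^2\big].\tag{4.9}$$

**Lemma 4.3.** *For almost every $t$ with $r(t)>L$,*

$$\dot{\mathcal K}=\int b_xJ_2(v)-\frac12\int b_t\,\tilde v_x^2+\text{negligible terms}.$$

**Proof:** Apply (2.4) to $\tilde v$. By (4.5) and (4.7), all terms containing $b_t$ are negligible, except the one displayed. The terms containing $f$ are negligible too, after an integration by parts in $\int b\,\tilde v_xf_x$.

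For the flux, Lemma 4.2 and (4.7) give

$$|\tilde v-v|+|\mathcal P-Qv|+|\mathcal P_x-\Omega v|\lesssim\varepsilon\Delta,\qquad|\tilde v|+|U|\lesssim r^{-1/4}.$$

Consequently,

$$|J^U(\tilde v)-J_2(v)|\lesssim r^{-1/20}\big(v^2+(v^*)^2\big)+r^{1/20}\varepsilon^2\Delta^2 .$$

By (4.5), the integral of this against $|b_x|$ is negligible.

Next, $U_t+\frac12U_x=-\Omega l+\frac12l_x+O(\varepsilon^2)=\Omega l_1+O(\varepsilon^2)$. Up to a negligible term, the remaining contribution of (2.4) is therefore $\int b\,(\Omega l_1)v^2$.

This contribution is cancelled by the term $l_1\mathcal C$. Indeed, $|l_1|\lesssim\varepsilon$, $\partial_tl_1=-\Omega l_1+O(\varepsilon^2)$ and $\chi(\mathrm D/2)l_1=l_1$. Hence, by (4.6), (4.7) and skew-adjointness,

$$\frac d{dt}\int b\,l_1\mathcal C=\int b\,(\Omega l_1)v^2+\int\big([\Omega,b]l_1\big)\mathcal C+\int\big([\Omega\chi(\mathrm D/2),b]l_1\big)v^2+\text{negligible terms}.$$

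The two operators have rapidly decaying kernels, and
$$|b(x)-b(x')|\lesssim(\varphi(x)+r^{-1})\langle x-x'\rangle^3 .$$
Both commutators are thus $O(\varepsilon(\varphi+r^{-1}))$ for $|z|\le2r$ and $O(r^{-20})$ elsewhere. Their contributions are negligible. $\Box$

### 4.4. Proof of Theorem 1.1

Consider the bounded, locally Lipschitz function

$$\mathcal I(t)=\int_L^\infty\Big(\int\Phi\Big(\frac z{\max(\varrho,r(t))}\Big)\rho\,dx\Big)\frac{d\varrho}{\varrho^{1+\gamma}}-\mathcal K(t).$$

Apply Lemma 3.2 for each $\varrho$, with $\eta=r^{-2\gamma}$. Then use Lemma 4.3 and (4.8), and discard the term $\frac12\dot y\int(\varphi^\sharp W_x^2+\varphi^\flat\tilde v_x^2)\ge0$. Since $\phi_r\lesssim r^\gamma\varphi^\sharp$, we obtain

$$\dot{\mathcal I}\ge E_1+E_2+\nu E_3+\nu E_4-C\big(r^{-\gamma}\mathcal M+r^{-1/20}\mathcal N+r^{-4+6\gamma}\big),\tag{4.10}$$

where

$$E_1=\int\varphi^\sharp\mathcal H,\quad E_2=\int\varphi^\flat J_2(v),\quad E_3=\int\phi_r\big(\mathcal H-J_2(v)\big),\quad E_4=\frac12\int\theta\,(W_x^2-\tilde v_x^2).$$

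Inequality (4.10) also holds almost everywhere on the set $\{r=L\}$, where $\nu$, $\varphi^\flat$ and $\dot{\mathcal K}$ vanish. The terms $E_3$ and $E_4$ need to be estimated only when $r>L$.

*The term $E_1$.* We have $\int\mathcal D\le C$, and $\varphi^\sharp\lesssim t^{-1-\gamma}$ for $|x|>\delta t$. Proposition 3.1 and (1.3) give
$$E_1\ge c\mathcal M-Ct^{-1-\gamma}.$$

*The term $E_2$.* By (4.9), $E_2\ge\frac12\int\varphi^\flat V^2-CL^{-2}\int\varphi v^2$. The spectrum of $v$ lies in $|k|\ge10$, so $v^*\lesssim V^*$. By (2.1), $V^*\lesssim(\mathcal D^{1/2})^*$. Hence

$$\int\varphi v^2\lesssim\int\varphi V^2\lesssim\int\varphi^\flat V^2+\mathcal M .$$

For large $L$, it follows that

$$E_1+E_2\ge c\Big(\mathcal M+\int\varphi v^2\Big)-Ct^{-1-\gamma}.$$

*The term $E_3$.* By (2.1),

$$V=\Pi\widetilde W+\Pi\big[\tfrac23(P^2+2Z^2)-Q(u^2)\big].$$

Here $P=Qu'+O(\Delta)$ and $Z=\Omega u'+O(\Delta)$, and $\Pi$ annihilates quadratic expressions in $u'$. The last term therefore has local size $O(\varepsilon\Delta)$.

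Let $\psi=\zeta^2(z/r)$. The operator $\Pi$ is a contraction on $L^2$, and the commutator $[\psi,\Pi]$ gains a factor $r^{-1}$. Thus

$$\|\psi V\|_2\le\|\psi\widetilde W\|_2+C\varepsilon\|\Delta\|_{L^2(|z|<3r)} .$$

Together with (4.9), this gives $\int\phi_rJ_2(v)\le\frac12\int\phi_r\widetilde W^2+C\varepsilon\mathcal N$. The second inequality in (3.1) and Lemma 4.2 now show that $E_3\ge-Cr^{-1/4}\mathcal N$.

*The term $E_4$.* Put

$$q=W+\tilde v=\big(2Q-\chi(\mathrm D)\big)u+Q(u^2)-\mathcal B .$$

By (4.2) and (4.7), $(q_x)^*+(q_{xx})^*\lesssim\Delta$. Also $|\theta|+|\theta_x|\lesssim r^{-2}$. Hence

$$E_4=-\frac12\int(\theta q_x)_x\,(W-\tilde v)=O(r^{-1}\mathcal N).$$

Combine these bounds with (4.4) and (4.10). If $L$ is large, then

$$\dot{\mathcal I}\ge c\mathcal M-Cr^{-4+6\gamma}-Ct^{-1-\gamma}.$$

Integrate and apply Lemma 4.1. Since $\mathcal I$ is bounded, $\int_{t_0}^\infty\mathcal M\,dt<\infty$ for every sufficiently large $L$.

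On the other hand, (4.1) and uniform continuity give a constant $c_0>0$ such that

$$\int_{|t-t_n|<1}\int_{|z|<1}\mathcal D\,dx\,dt\ge c_0\qquad\text{for all }n .$$

If $L^{-1+8\gamma}\le c_0$, every pair $(t_n,L)$ is active. Then $r\le2L$ for $|t-t_n|<1$, so $\int_{|t-t_n|<1}\mathcal M\,dt\ge c\,c_0L^{-1-\gamma}$ for all large $n$. This contradicts the integrability of $\mathcal M$. $\Box$

## 5. The BBM equation posed on the half line

Constants in this section depend only on $T$. Auxiliary notation from Section 4 is not carried over.

### 5.1. The periodic solution

Let $u_\infty=O(\epsilon)$ be the root near $0$ of $F(u_\infty)=T^{-1}\int_0^TF(g)\,dt$. By (1.4), $u_\infty\le0$.

**Proposition 5.1.** *There is a $\sigma\in(0,1)$ such that, for small $\epsilon$, the BBM equation has a $T$-periodic solution $u_{\rm per}=u_\infty+V$ with $u_{\rm per}(0,t)=g(t)$ and*
$$|V|+|V_x|+|V_t|+|V_{xt}|\le C\epsilon\,e^{-\sigma x}.$$

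**Proof:** Let $\omega_0=2\pi/T>\frac12$, and fix $0<\sigma<(1-\frac1{4\omega_0^2})^{1/2}$. We work in the algebra of real functions $V=\sum V_n(x)e^{in\omega_0t}$ with norm

$$\sum_n(1+|n|)\sup_{x\ge0}e^{\sigma x}\big(|V_n|+|V_n'|\big).$$

With $N=u_\infty V+\frac12V^2$, we solve

$$V_0=-N_0,\qquad V_n''-\frac{V_n'}{in\omega_0}-V_n=\frac{N_n'}{in\omega_0},\quad V_n(0)=g_n\quad(n\ne0).$$

The characteristic roots are

$$\frac1{2in\omega_0}\pm\Big(1-\frac1{4n^2\omega_0^2}\Big)^{1/2}.$$

They are bounded, and their real parts lie outside $[-\sigma,\sigma]$, uniformly in $n$. By variation of constants, the decaying solution satisfies

$$\sup e^{\sigma x}(|V_n|+|V_n'|)\le C\big(|g_n|+\sup e^{\sigma x}|N_n'|\big).$$

Since $\sum(1+|n|)|g_n|\le C\epsilon$, the contraction principle gives a solution of norm $O(\epsilon)$.

The difference $u_{\rm per}(0,t)-g(t)$ is a constant $c_0=O(\epsilon)$. The equation for $V_0$ shows that $F(g+c_0)$ and $F(g)$ have the same mean. Thus $c_0(1+g_0+\frac12c_0)=0$, and so $c_0=0$. $\Box$

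### 5.2. A Hardy inequality for the flux

On the half line, $Q$ is applied to even extensions. Thus $Z(0)=0$.

**Lemma 5.2.** *There are constants $L\geq 1$ and $c,C_0>0$ with the following property. Let $v\in H_0^1(\mathbb R^+)$ with $|v|\le\frac52$, let $P$ and $J$ be formed from $v$, and put $\xi=x+L$. Then*

$$\int_0^\infty\xi^{-2}J\,dx\ge c\int_0^\infty\xi^{-4}v^2\,dx-C_0P(0)^2 .$$

**Proof:** By (2.1), $Z_x=-P+\widetilde W+\frac43(Z^2-P^2)+O(\mathcal D^{3/4})$. The rotation operator $Z\partial_P-P\partial_Z$ is invertible on cubic forms. Choose the cubic form $\Sigma_3$ with

$$(Z\partial_P-P\partial_Z)\Sigma_3=2S_3+\tfrac83Z(Z^2-P^2),$$

and put $\Sigma=\xi^{-3}(\Sigma_3-Z^2)-\frac14\xi^{-4}PZ$. Since $S$ vanishes at $x=0$,

$$\int_0^\infty\xi^{-2}J=\int_0^\infty\big(\xi^{-2}\mathcal H-2\xi^{-3}S+\Sigma_x\big)+\Sigma(0),\qquad|\Sigma(0)|\le C_0P(0)^2 .$$

The terms $\xi^{-3}PZ$ cancel, and so do the cubic terms of order $\xi^{-3}$. The integrand equals

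$$\xi^{-2}\mathcal H-2\xi^{-3}Z\widetilde W+\xi^{-4}\big(\tfrac14P^2+\tfrac{11}4Z^2\big)+O\big(\xi^{-3}\mathcal D+\xi^{-4}\ell\,\mathcal D^{1/2}+\xi^{-5}\ell^2\big).$$

The error is at most $CL^{-1}(\xi^{-2}\mathcal D+\xi^{-4}\ell^2)$.

Where $|v|+\ell$ is below a small absolute constant, a convex combination of the inequalities (3.1) gives $\mathcal H\ge\frac25\widetilde W^2+c\mathcal D$. There we use

$$2\xi^{-3}|Z\widetilde W|\le\tfrac25\xi^{-2}\widetilde W^2+\tfrac52\xi^{-4}Z^2 .$$

Elsewhere $\mathcal D\ge c$, so $2\xi^{-3}|Z\widetilde W|\le CL^{-1}\xi^{-2}\mathcal D$. For large $L$, the integrand is therefore at least $c(\xi^{-2}\mathcal D+\xi^{-4}\ell^2)\ge c'\xi^{-4}v^2$ in both cases. $\Box$

### 5.3. Proof of Theorem 1.3

The map $u\mapsto\big(u(x,t/\lambda)-u_\infty\big)/\lambda$, with $\lambda=1+u_\infty$, preserves the equation. After applying it, the periodic solution is an exponentially decaying function, which we again call $V$. The solution $u$ now tends to a constant $\kappa\in[0,C\epsilon]$ as $x\to\infty$, and $\|u(\cdot,0)-\kappa\|_{H^1}\le3+C\epsilon$.

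We connect $0$ to $\kappa$ by a smoothed rarefaction wave $R$, as is done for viscous equations [16]. If $\kappa=0$, take $R=0$. Otherwise, let $\Theta$ be smooth and convex with $\Theta(s)=\max(s,0)$ for $|s|\ge1$, and put

$$\tau=t+\frac4{\kappa^2},\qquad z=x-t-\frac2\kappa,\qquad R=\frac1{\sqrt\tau}\Big[\Theta\Big(\frac z{\sqrt\tau}\Big)-\Theta\Big(\frac{z-\kappa\tau}{\sqrt\tau}\Big)\Big].$$

Then $0\le R\le\kappa$ and $R_x\ge0$. Also $R=0$ for $x\le t/2$, and $\|R(\cdot,0)-\kappa\|_{H^1(\mathbb R^+)}\lesssim\sqrt\kappa$.

Outside the two zones $|z|<\sqrt\tau$ and $|z-\kappa\tau|<\sqrt\tau$, the function $R$ equals $0$, $z/\tau$ or $\kappa$. Hence $R_t+(1+R)R_x$ and $R_{xxt}$ vanish there. Inside the zones, direct differentiation shows that both are $O(\tau^{-3/2})$.

Let $U=V+R$ and $v=u-U\in C^1([0,\infty);H_0^1)$. Let $Q_D$ be the Dirichlet inverse of $1-\partial_x^2$, so that $Q_D\partial_x=\partial_xQ$. Then $v$ satisfies (2.2) with

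$$\mathcal P=Q\big(F(v)+Uv\big),\qquad f=Q_D\big[R_t+(1+R)R_x-R_{xxt}+(VR)_x\big].$$

The properties of $R$ and $V$ imply

$$\int_0^\infty\|f\|_{H^1}\,dt\le C\sqrt\epsilon,\qquad\|v(0)\|_{H^1}\le3+C\sqrt\epsilon,$$

$$|U_t|+|U_x|\le C\big(\epsilon e^{-\sigma x}+R_x+(1+t)^{-3/2}\big).$$

Suppose that $\|v\|_{H^1}\le\frac72$ on $[0,t_1]$. Then $|v|<\frac52$ on this interval. Put

$$X=\int_0^{t_1}\!\!\int_0^\infty\xi^{-4}v^2\,dx\,dt,\qquad Y=\int_0^{t_1}\!\!\int_0^\infty R_xv^2\,dx\,dt .$$

The flux in (2.3) vanishes at $x=0$, so

$$\|v(t_1)\|_{H^1}^2+Y\le9+C\sqrt\epsilon+C\epsilon X .\tag{5.1}$$

Next, multiply (2.4) by $a=2C_0+1-\xi^{-1}$ and integrate. Since $J^U=\mathcal P^2$ at $x=0$, we get

$$\int_0^{t_1}\Big(2C_0\,\mathcal P(0,t)^2+\int_0^\infty\xi^{-2}J^U\,dx\Big)dt\le C(1+Y+\epsilon X).\tag{5.2}$$

Write $\mathcal P=P+p$, where $P=QF(v)$ and $p=Q(Uv)$. Then $2\mathcal P^2\ge P^2-2p^2$. Moreover,

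$$|p|+|p_x|\lesssim\int e^{-|x-x'|}|Uv|\,dx',\qquad\ell\lesssim\int e^{-|x-x'|}|v|\,dx',\qquad\xi^{-2}|U|\lesssim\epsilon\big(e^{-\sigma x}+(1+t)^{-2}\big).$$

Since $\sigma<1$, Schur's test gives

$$p(0,t)^2+\int_0^\infty\xi^{-2}|J^U-J|\,dx\le C\epsilon\int_0^\infty e^{-\sigma x}v^2\,dx+C(1+t)^{-2}.$$

Lemma 5.2 and (5.2) now yield $cX\le C(1+Y+\epsilon X)$. For small $\epsilon$, this and (5.1) imply

$$X\le C,\qquad\|v(t_1)\|_{H^1}^2\le9+C\sqrt\epsilon<\tfrac{49}4 .$$

By continuity, these bounds hold for every $t_1$.

Finally, $v$ is bounded in $H^1$ and $v_t$ is bounded in $L^2$, so $v$ is uniformly continuous in $(x,t)$. Since $\iint\xi^{-4}v^2<\infty$, it follows that $v\to0$ locally uniformly. On any bounded interval, $R=0$ for large $t$. Undoing the rescaling proves the theorem. $\Box$

## 6. Appendix

**Lemma 6.1.** *Let $f,g\in L^2(\mathbb R)$.*

*(i) We have $(f^*)^*\lesssim f^*$, $\ |Qf|+|\Omega f|\lesssim f^*$ and $|Q(fg)|+|\Omega(fg)|\lesssim f^*g^*$. If a positive weight satisfies $\varphi(x)\lesssim\langle x-x'\rangle^2\varphi(x')$, then $\int\varphi\,(f^*)^2\simeq\int\varphi f^2$.*

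*(ii) If $n$ is admissible, then $(n(\mathrm D)f)^*\lesssim f^*$. If $n$ also has compact support, then $|n(\mathrm D)f|\lesssim f^*$.*

*(iii) If $m$ is admissible and supported in $|k_1+k_2|\le40$, then $|\partial_x^jT_m(f,g)|\le C_jf^*g^*$ for every $j\ge0$.*

**Proof:** Part (i) and the second claim in (ii) follow from the decay of the kernels, the Cauchy–Schwarz inequality and Fubini's theorem.

Multiplication by $n$ is bounded on $H^{10}$, and hence on $H^{-10}$. By Plancherel's theorem and translation invariance, this gives the first claim in (ii).

In (iii) it suffices to take $j=0$. Let $f_p(x)=f(x+p)\mathbf 1_{[0,1)}(x)$ for $p\in\mathbb Z$, and define $g_q$ likewise. Then $T_m(f,g)(x)$ is a constant multiple of

$$\sum_{p,q}\iint m(k_1,k_2)\,e^{ik_1(x-p)+ik_2(x-q)}\,\hat f_p(k_1)\,\hat g_q(k_2)\,dk_1\,dk_2 .$$

Every derivative of $\hat f_p$ has $L^2$ norm at most $C\|f_p\|_2$, and the same holds for $\hat g_q$. Integrate by parts in $k_1$ and $k_2$, and apply the Cauchy–Schwarz inequality on the strip. Each term is then bounded by

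$$C\langle x-p\rangle^{-12}\langle x-q\rangle^{-12}\|f_p\|_2\|g_q\|_2 .$$

Summing over $p$ and $q$ proves the claim. $\Box$

## References

1. J. Albert, On the decay of solutions of the generalized Benjamin–Bona–Mahony equation, *J. Math. Anal. Appl.* **141** (1989) 527–537.
2. M. A. Alejo, M. F. Cortez, C. Kwak and C. Muñoz, On the dynamics of zero-speed solutions for Camassa–Holm type equations, arXiv:1810.09594.
3. T. B. Benjamin, J. L. Bona and J. J. Mahony, Model equations for long waves in nonlinear dispersive systems, *Philos. Trans. Roy. Soc. London A* **272** (1972) 47–78.
4. J. L. Bona and P. J. Bryant, A mathematical model for long waves generated by wavemakers in non-linear dispersive systems, *Proc. Cambridge Philos. Soc.* **73** (1973) 391–405.
5. J. L. Bona, H. Chen, S.-M. Sun and B.-Y. Zhang, Comparison of quarter-plane and two-point boundary value problems: the BBM-equation, *Discrete Contin. Dyn. Syst.* **13** (2005) 921–940.
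6. J. L. Bona, W. G. Pritchard and L. R. Scott, An evaluation of a model equation for water waves, *Philos. Trans. Roy. Soc. London A* **302** (1981) 457–510.
7. J. L. Bona, S.-M. Sun and B.-Y. Zhang, Forced oscillations of a damped Korteweg–de Vries equation in a quarter plane, *Commun. Contemp. Math.* **5** (2003) 369–400.
8. J. L. Bona, S.-M. Sun and B.-Y. Zhang, Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schrödinger equations, *J. Math. Pures Appl.* **109** (2018) 1–66.
9. J. L. Bona and J. Wu, Temporal growth and eventual periodicity for dispersive wave equations in a quarter plane, *Discrete Contin. Dyn. Syst.* **23** (2009) 1141–1168.
10. R. de A. Capistrano-Filho, V. H. Gonzalez Martinez and A. C. do Nascimento, Unique continuation for the periodic Benjamin–Bona–Mahony equation, arXiv:2609.36204.
11. G. Chen and Y. Zhang, Scattering for the quintic generalized Benjamin–Bona–Mahony equation, arXiv:2603.01360.
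12. S. Cuccagna, D. Del Santo and M. Maeda, The virial–Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation, arXiv:2610.41549.
13. K. El Dika and Y. Martel, Stability of $N$ solitary waves for the generalized BBM equations, *Dyn. Partial Differ. Equ.* **1** (2004) 401–437.
14. J. M.-K. Hong, J. Wu and J.-M. Yuan, A new solution representation for the BBM equation in a quarter plane and the eventual periodicity, *Nonlinearity* **22** (2009) 1927–1944.
15. C. Kwak and C. Muñoz, Extended decay properties for generalized BBM equations, arXiv:1802.01925.
16. A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, *Japan J. Appl. Math.* **3** (1986) 1–13.
17. A. G. Morgan, Scattering for the quartic generalized Benjamin–Bona–Mahony equation, arXiv:2402.09605.
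18. K. Nakanishi, Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2, *J. Funct. Anal.* **169** (1999) 201–225.
19. D. Nilsson, Extended lifespan of the fractional BBM equation, arXiv:1902.06336.
20. L. Rosier and B.-Y. Zhang, Unique continuation property and control for the Benjamin–Bona–Mahony equation on a periodic domain, *J. Differential Equations* **254** (2013) 141–178.
21. J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, *Comm. Pure Appl. Math.* **38** (1985) 685–696.
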